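# Cylindric positivity from scratch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korff and Palazzo proved that the cylindric Schur, complete and elementary symmetric functions each span a subcoalgebra of the ring of symmetric functions with nonnegative structure constants, and they identified these constants. We give short elementary proofs. In the Schur case, which is McNamara's conjecture, the earlier proofs all quote another positivity theorem. Ours quotes none: it uses explicit $2\times2$ matrices and one conjugation in the braid group. The other two cases reduce to counting integer matrices by their row sums.

## 1. The theorem and its earlier proofs

Let $\Lambda$ be the ring of symmetric functions in $u_1,u_2,\dots$, with its usual coproduct $\Delta$. Write $\mathbb N=\{0,1,\dots\}$, and write $|a|$ for the sum of the entries of a vector $a$. The main result of [KP] has two halves, Theorems A and B below. We prove both.

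### Cylindric Schur functions

Fix $k,\ell\ge1$ and put $n=k+\ell$. The elements of the cylinder $\mathbb Z^2/\mathbb Z(-k,\ell)$ are called *boxes*. Order them by making $(i,j)$ smaller than its *right neighbour* $(i,j+1)$ and its *lower neighbour* $(i+1,j)$. This generates a partial order, because $\ell i+kj$ increases at each step. We represent boxes with $1\le j\le\ell$, so the right neighbour of $(i,\ell)$ is $(i+k,1)$.

A *diagram* is a list of column lengths
$$L=(L_1\ge\dots\ge L_\ell\ge0),\qquad L_1-L_\ell\le k,$$
identified with the set of boxes $\{(i,j):1\le i\le L_j\}$. The inequalities make $\{(i,j):i\le L_j\}$ an order ideal of the cylinder. So for diagrams $M\subseteq L$, the *skew shape* $L/M=L\setminus M$ is convex.

Translating the ideal by $(1,1)$ turns $L$ into
$$L[1]=(L_\ell+k+1,\ L_1+1,\ \dots,\ L_{\ell-1}+1).$$
This adds $n$ boxes, and it is a bijection from all diagrams onto those whose first column is longer than $k$. Hence every diagram is uniquely a $d$-fold translate $\lambda[d]$, where $d\ge0$ and $\lambda$ is a Young diagram inside the $k\times\ell$ rectangle. Postnikov [Po] writes $\lambda/d/\mu$ for $\lambda[d]/\mu$.

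A filling of $L/M$ by positive integers is *semistandard* if it is order-preserving and no box has the same entry as its lower neighbour. The *cylindric Schur function* $s_{L/M}$ is the sum of the monomials $u^{\text{weight}}$ over these fillings. Put $s_L=s_{L/\emptyset}$, and put $s_{L/M}=0$ if $M\not\subseteq L$.

**Theorem A** ([KP, Corollaries 5.42 and 5.43]).

1. *The $s_N$ are linearly independent, and there are integers $c^L_{MN}\ge0$ such that*
$$s_{L/M}=\sum_N c^L_{MN}\,s_N,\qquad \Delta s_L=\sum_{M,N}c^L_{MN}\,s_M\otimes s_N .$$
2. *For $L=\lambda[d]$, $M=\mu[d_1]$ and $N=\nu[d_2]$, the integer $c^L_{MN}$ is the Gromov–Witten invariant $C^{\lambda,d-d_1-d_2}_{\mu\nu}$ of $\mathrm{Gr}(k,n)$. In particular,*
$$s_{\lambda/d/\mu}=\sum_{d'=0}^d\sum_\nu C^{\lambda,d'}_{\mu\nu}\,s_{\nu/(d-d')/\emptyset}.$$

### Cylindric complete and elementary functions

Here $k,n\ge1$ are arbitrary. Let $\mathcal A=\{\lambda: n\ge\lambda_1\ge\dots\ge\lambda_k\ge1\}$. For $a\in\mathbb Z^k$, let $\bar a\in\mathcal A$ be the sorted list of its residues modulo $n$. Congruences between vectors are coordinatewise and modulo $n$.

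The *loop* $[a]$ is the weakly decreasing, doubly infinite sequence that lists $a_1+n\mathbb Z,\dots,a_k+n\mathbb Z$ with multiplicity, indexed so that its terms $1,\dots,k$ sum to $|a|$. We call $|a|$ its size. Two vectors have the same loop exactly when they have the same sum and the same sorted residues. Equivalently, they lie in one orbit of the affine symmetric group at level $n$. Write $\lambda\langle d\rangle$ for the loop with residues $\lambda\in\mathcal A$ and size $|\lambda|+nd$.

For loops $P=[a]$ and $Q$, the weights of [KP] are
$$\theta(P/Q)=\#\{\beta\in\mathbb N^k:[a-\beta]=Q\},\qquad \psi(P/Q)=\#\{\beta\in\{0,1\}^k:[a-\beta]=Q\}.$$
In [KP] one takes $a=(P_1,\dots,P_k)$. The choice does not matter, since both counts depend only on the sorted residues of $P$ and $Q$ and on $|P|-|Q|$.

A *cylindric reverse plane partition* of shape $\lambda/d/\mu$ is a chain of loops $\mu\langle0\rangle=P^0\le\dots\le P^r=\lambda\langle d\rangle$, ordered termwise. Summing over these chains, define
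$$h_{\lambda/d/\mu}(u_1,\dots,u_r)=\sum\ \prod_{t=1}^r\theta(P^t/P^{t-1})\,u_t^{|P^t|-|P^{t-1}|}.$$
Define $e_{\lambda/d/\mu}$ in the same way, using $\psi$ and the chains in which each term rises by at most $1$ at each step. The non-skew functions are $h_{\lambda/d/\emptyset}=h_{\lambda/(d+k)/(n^k)}$, and likewise for $e$.

For $\lambda,\mu\in\mathcal A$ and a partition $\nu\in\mathbb N^k$, put
$$N^\lambda_{\mu\nu}=\#\{(b,c): b\text{ is a rearrangement of }\mu,\ c\text{ is a rearrangement of }\nu,\ b+c\equiv\lambda\}.$$

**Theorem B** ([KP, Theorems 5.12 and 5.22, Corollaries 5.13 and 5.25]). *Put $m=|\lambda|+nd-|\mu|$. Then*
$$h_{\lambda/d/\mu}=\sum_{\substack{\nu\vdash m\\ \text{at most }k\text{ parts}}}N^\lambda_{\mu\nu}\,h_\nu=\sum_{\substack{\nu\in\mathcal A,\ d'\in\mathbb Z\\|\nu|+nd'=m}}N^\lambda_{\mu\nu}\,h_{\nu/d'/\emptyset}.$$
*The nonzero $h_{\lambda/d/\emptyset}$ are linearly independent, and*
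$$\Delta h_{\lambda/d/\emptyset}=\sum N^\lambda_{\mu\nu}\;h_{\mu/d_1/\emptyset}\otimes h_{\nu/d_2/\emptyset},$$
*summed over $\mu,\nu\in\mathcal A$ and $d_1,d_2\in\mathbb Z$ with $|\mu|+|\nu|+n(d_1+d_2)=|\lambda|+nd$. The same statements hold with $e$ in place of $h$.*

### Earlier proofs

The positivity in Theorem A was conjectured by McNamara [Mc]. I know of three proofs, and each deduces it from another positivity theorem.

- Lee [Le] uses Lam's theorem that affine Stanley symmetric functions are positive in the affine Schur basis.
- Korff and Palazzo [KP] use the quantum Pieri rule and the geometric nonnegativity of Gromov–Witten invariants.
- Dobner [Do] has the simplest proof to date, with the coefficients given as fusion coefficients. It quotes three theorems of Goodman and Wenzl [GW] on the fusion ring: a basis theorem, the cylindric Pieri rule, and the nonnegativity of the structure constants.

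For Theorem B, I know only the argument of [KP], which goes through product rules in a quotient ring and transition matrices in $\Lambda$.

### What is new

Dobner's deduction takes only a few lines. But the Pieri rule it quotes is the one-variable case of the expansion, and the nonnegativity it quotes is that of the very coefficients in question. The simplification here is in the whole argument, counting what is quoted.

- **Section 2 proves the positivity outright.** It replaces both Dobner's deduction and the results of [GW] behind it by three short lemmas of linear algebra. It uses no fusion ring, no Pieri rule, no formula for the coefficients and no geometry.
- **Section 3 identifies the coefficients** by expanding one determinant. It quotes only the standard presentation of quantum cohomology, which says nothing about cylindric tableaux or positivity. Some such input is needed to speak of Gromov–Witten invariants at all.
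- **Section 4 proves Theorem B by a direct count,** for $h$ and $e$ at once.

The ingredients have a history. The matrices in Section 2 are a rescaled seminormal form for the Hecke algebra. This form is due to Young and Hoefsmit [Ho], and at roots of unity to Wenzl [We], who also proved irreducibility. We reprove the little that we need. Suzuki [Su] studies related modules on cylindric shapes. The idea that fusion coefficients are restriction multiplicities is from [GW].

The shortcut is to read $s_{L/M}$ directly off the module (Lemma 2), so that the multiplicities never have to be computed. I have not found this proof of McNamara's conjecture in the literature. Section 3 is a stripped-down version of the exterior power argument of [KP], and its last step also appears in [Do].

## 2. Positivity: proof of Theorem A(1)

In a semistandard filling of a diagram $N$, the box $(i,j)$ has entry at least $i$, and the filling $(i,j)\mapsto i$ is semistandard. So the lexicographically leading monomial of $s_N$ is $\prod_j u_1u_2\cdots u_{N_j}$. This monomial determines $N$, so the $s_N$ are linearly independent.

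The symmetry of $s_{L/M}$ is well known, and is also visible in the elementary identity (3) below. Splitting a filling into its small and large entries gives $\Delta s_L=\sum_M s_M\otimes s_{L/M}$. It therefore remains to write $s_{L/M}$ as a sum of functions $s_N$, with repetitions allowed.

If $k=1$, the cylinder is a chain and $L/M$ is a translate of a diagram. So assume $k\ge2$, and hence $n\ge3$.

### Standard tableaux

Let $D$ be a skew shape with $m$ boxes. A *standard tableau* of $D$ is a linear extension, written as a list of boxes $w=(w_1,\dots,w_m)$. Let $w^{(i)}$ be $w$ with $w_i$ and $w_{i+1}$ swapped. It is standard exactly when these two boxes are incomparable.

The *content* of a box is $c(i,j)=j-i\in\mathbb Z/n$. We need three observations.

**(a)** *If $x$ and $y$ are incomparable, then $c(y)-c(x)\ne0,\pm1$.* Otherwise they lift to the union of two adjacent diagonals of $\mathbb Z^2$, which is a chain.

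**(b)** *Two boxes at most two places apart in $w$ have different contents.* If $x<z$ have equal contents, then $z\ge x+(1,1)$. So the right and lower neighbours of $x$ both lie strictly between $x$ and $z$. They belong to $D$ by convexity, and they are distinct because their contents differ by $2$.

**(c)** *A box covering $x$ is its right or lower neighbour, and the lower neighbour always covers $x$.* The first claim is clear. A path from $x$ to its lower neighbour has $1-tk$ downward steps and $t\ell$ rightward steps for some integer $t$. Since $k\ge2$, this forces $t=0$.

### The module

Let $\zeta$ be a primitive $n$th root of unity and put $\tau=1/(1-\zeta)$. Note that $\tau\ne0,\frac12,1$. For boxes $x,y$ of different contents, put
$$a_{xy}=\frac1{1-\zeta^{c(y)-c(x)}},\qquad b_{xy}=\begin{cases}\tau-a_{xy}&\text{if $x,y$ are incomparable},\\0&\text{otherwise.}\end{cases}$$
Then $a_{xy}+a_{yx}=1$. Let $W_D$ be the space of complex functions on the standard tableaux of $D$. For $1\le i<m$, define
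$$(T_if)(w)=a_{xy}\,f(w)+b_{xy}\,f(w^{(i)}),\qquad (x,y)=(w_i,w_{i+1}).$$
The second term is absent when $w^{(i)}$ is not standard. By (a), (c) and convexity, there are exactly three cases.

| Position of $y$ | Coefficients | $(T_if)(w)=\tau f(w)$ means |
|---|---|---|
| right neighbour of $x$ | $a_{xy}=\tau,\ b_{xy}=0$ | no condition |
| lower neighbour of $x$ | $a_{xy}=1-\tau,\ b_{xy}=0$ | $f(w)=0$ |
| incomparable with $x$ | $b_{xy}=\tau-a_{xy}\ne0$ | $f(w)=f(w^{(i)})$ |

In all three cases,
$$b_{xy}b_{yx}=a_{xy}(1-a_{xy})-\tau(1-\tau).\tag{1}$$

**Lemma 1.** *The $T_i$ make $W_D$ a module for the braid group $B_m$.*

*Proof.* The operator $T_i$ is block diagonal. Its blocks are $(\tau)$, $(1-\tau)$, and $2\times2$ blocks of determinant $\tau(1-\tau)$. So it is invertible. Clearly $T_iT_j=T_jT_i$ when $|i-j|>1$.

Let $x,y,z$ occupy positions $i,i+1,i+2$ of $w$. By (b), the numbers $X=\zeta^{c(x)}$, $Y=\zeta^{c(y)}$, $Z=\zeta^{c(z)}$ are distinct. Put
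$$A=a_{xy}=\frac X{X-Y},\qquad B=a_{yz}=\frac Y{Y-Z},\qquad C=a_{xz}=\frac X{X-Z}.$$
Since $A+B-1=\frac{Y(X-Z)}{(X-Y)(Y-Z)}$, the quantity $E=AB-C(A+B-1)$ is zero. Expanding the two sides of the braid relation gives the following coefficients.

| Value of $f$ at | in $(T_iT_{i+1}T_if)(w)$ | in $(T_{i+1}T_iT_{i+1}f)(w)$ |
|---|---|---|
| $xyz$ | $A^2B+Cb_{xy}b_{yx}$ | $AB^2+Cb_{yz}b_{zy}$ |
| $yxz$ | $b_{xy}(AB+C-AC)$ | $b_{xy}BC$ |
| $xzy$ | $b_{yz}AC$ | $b_{yz}(AB+C-BC)$ |
| $yzx$ | $Bb_{xy}b_{xz}$ | the same |
| $zxy$ | $Ab_{yz}b_{xz}$ | the same |
| $zyx$ | $b_{xy}b_{xz}b_{yz}$ | the same |

Using (1), the differences in the first three rows are $(A-B)E$, $b_{xy}E$ and $-b_{yz}E$. All vanish. ∎

Let $W$ be any finite-dimensional $B_m$-module, and let $\alpha$ be a weak composition of $m$. Cut the positions $1,\dots,m$ into consecutive blocks of sizes $\alpha_1,\alpha_2,\dots$, and put
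$$W^\alpha=\{f\in W: T_if=\tau f\text{ whenever $i$ and $i+1$ lie in the same block}\}.$$
Define $\operatorname{ch}W=\sum_\alpha(\dim W^\alpha)\,u^\alpha$. This is an isomorphism invariant, and it is additive on direct sums.

**Lemma 2.** $\operatorname{ch}W_D=s_D$.

*Proof.* Given a standard tableau, label each box by the number of the block in which it appears. This gives an order-preserving filling of weight $\alpha$. Conversely, the tableaux that give a prescribed order-preserving filling are the concatenations of linear extensions of its level sets.

Any two linear extensions of a finite poset are connected by swaps of adjacent incomparable elements. So the conditions $f(w)=f(w^{(i)})$ in the first table say exactly that $f(w)$ depends only on the filling.

If $y$ covers $x$ in a finite poset, some linear extension has $y$ immediately after $x$: list the other elements below $y$, then $x$, then $y$, then the rest. So by (c), the conditions $f(w)=0$ say exactly that $f$ vanishes on each filling in which some box has the same label as its lower neighbour.

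Thus $W_D^\alpha$ is the space of functions on the semistandard fillings of weight $\alpha$. ∎

**Lemma 3.** *For every diagram $N$, the module $W_N$ is irreducible.*

*Proof.* We use induction on $m=|N|$. For $m\le1$ the dimension is $1$. For $m\ge2$, sort the tableaux by their last box. As a module for $T_1,\dots,T_{m-2}$,
$$W_N=\bigoplus_{x\text{ maximal in }N}W_{N\setminus x}.$$
The summands are irreducible by induction. They are pairwise non-isomorphic by Lemma 2, since the functions $s_{N\setminus x}$ are distinct. So a nonzero submodule $U$ of $W_N$ is the sum of some of them.

Suppose that $U$ contains the summand of $x$, and let $y$ be another maximal box. Choose a tableau $w$ ending in $y,x$. Its indicator function $\delta_w$ lies in $U$. The function $T_{m-1}\delta_w\in U$ takes the value $b_{xy}\ne0$ at $w^{(m-1)}$, which ends in $y$. So $U$ also contains the summand of $y$. Hence $U=W_N$. ∎

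### The conjugation

Let $p=|M|$ and $m=|L/M|$. The group $B_m$ acts on $W_L$ in two ways.

- **Through $T_1,\dots,T_{m-1}$.** These operators leave the last $p$ boxes of a tableau in place. So $W_L$ is a direct sum of modules $W_N$, for diagrams $N$ with $m$ boxes.
- **Through $T_{p+1},\dots,T_{p+m-1}$.** These operators leave the first $p$ boxes in place. So the functions supported on tableaux that begin with one fixed tableau of $M$ form a submodule isomorphic to $W_{L/M}$.

The two actions are isomorphic. Indeed, by the braid relations, $G=T_1T_2\cdots T_{p+m-1}$ satisfies $GT_iG^{-1}=T_{i+1}$ for $i\le p+m-2$. So $G^p$ conjugates the first action into the second.

Hence $W_{L/M}$ embeds in a direct sum of the irreducible modules $W_N$, and is therefore itself such a sum:
$$W_{L/M}\cong\bigoplus_N W_N^{\oplus c^L_{MN}},\qquad c^L_{MN}\in\mathbb N.$$
Applying $\operatorname{ch}$ gives $s_{L/M}=\sum_N c^L_{MN}s_N$. This proves Theorem A(1). ∎

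## 3. The coefficients: proof of Theorem A(2)

Work in the ring
$$R=\mathbb Z[q,x_1,\dots,x_\ell]\big/\big(x_i^n-(-1)^{\ell-1}q:\ 1\le i\le\ell\big).$$
It has a basis consisting of the monomials $q^dx^a$ with $0\le a_i<n$. For $L\in\mathbb N^\ell$, put $v_L=\det(x_i^{L_j+\ell-j})\in R$.

For a diagram $L$, a cyclic shift of the columns gives $v_{L[1]}=qv_L$. Thus $v_{\lambda[d]}=q^dv_\lambda$. The exponents defining $v_\lambda$ are strictly decreasing and less than $n$. So the $v_L$ indexed by diagrams are linearly independent.

Let $M$ be a diagram. Multiply row $i$ of its determinant by $1+tx_i$ and use linearity in each column:
$$\prod_i(1+tx_i)\,v_M=\sum_{\varepsilon\in\{0,1\}^\ell}t^{|\varepsilon|}\,v_{M+\varepsilon}.\tag{2}$$
If $M+\varepsilon$ is not a diagram, then either two adjacent exponents are equal, or the first and last exponents differ by $n$. In both cases $v_{M+\varepsilon}=0$.

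A semistandard filling is a chain of diagrams in which each step adds at most one box to each column. So iterating (2) gives
$$\Omega\,v_M=\sum_L s_{L/M}(u)\,v_L,\qquad\text{where }\ \Omega=\prod_{i,j}(1+x_iu_j).\tag{3}$$
In particular, $s_{L/M}$ is symmetric.

We now quote the standard description of small quantum cohomology, due to Siebert and Tian [ST] and Bertram [Be]:
$$QH^*(\mathrm{Gr}(k,n))=\mathbb Z[q][x_1,\dots,x_\ell]^{S_\ell}\big/\big(h_{k+1}(x),\dots,h_{n-1}(x),\ h_n(x)+(-1)^\ell q\big),$$
and the Schubert class of $\lambda$ is represented by the ordinary Schur polynomial $s_{\lambda'}(x)$ of the conjugate partition. Put $\sigma_{\lambda[d]}=q^ds_{\lambda'}(x)$. Then $\sigma_M\sigma_N=\sum_LC^L_{MN}\sigma_L$ in this quotient, where $C^L_{MN}$ is the Gromov–Witten invariant named in Theorem A(2).

The definition of Schur polynomials as ratios of determinants gives $\sigma_Lv_\emptyset=v_L$ and $h_r(x)v_\emptyset=v_{(r,0,\dots,0)}$. The last determinant has two proportional columns if $k<r<n$, and equals $(-1)^{\ell-1}qv_\emptyset$ if $r=n$. So the defining ideal annihilates $v_\emptyset$, and hence $\sigma_Mv_N=\sum_LC^L_{MN}v_L$. Using (3) twice,
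$$\sum_Ls_{L/M}\,v_L=\Omega v_M=\sigma_M\,\Omega v_\emptyset=\sum_Ns_N\,\sigma_Mv_N=\sum_{L,N}C^L_{MN}\,s_N\,v_L .$$
The $v_L$ are linearly independent, and so are the $s_N$. Therefore $c^L_{MN}=C^L_{MN}$. ∎

## 4. Proof of Theorem B

Raising one coordinate of $a$ by $1$ raises one term in each period of $[a]$ by $1$, namely the first term in the relevant run of equal terms. So $b\le a$ implies $[b]\le[a]$. Adding $(1,\dots,1)$ raises every term of the loop by $1$. So if $a-b\in\{0,1\}^k$, the terms of $[a]$ exceed those of $[b]$ by $0$ or $1$.

Fix $a=\lambda+(nd,0,\dots,0)$, whose loop is $\lambda\langle d\rangle$. The weight $\prod_t\theta(P^t/P^{t-1})$ of a chain counts the sequences of vectors $a^0\le\dots\le a^r=a$ with $[a^t]=P^t$. To see this, choose $a^{r-1},a^{r-2},\dots$ in turn. By the previous paragraph, summing over all chains counts all sequences $a^0\le\dots\le a^r=a$ with $[a^0]=\mu\langle0\rangle$.

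Record such a sequence as the $k\times r$ matrix over $\mathbb N$ with columns $a^t-a^{t-1}$. The exponent of $u_t$ is the sum of column $t$. The only constraint is on the vector $\beta=a-a^0$ of row sums. The matrices with row sums $\beta$ contribute $h_\beta=h_{\beta_1}\cdots h_{\beta_k}$. Hence
$$h_{\lambda/d/\mu}=\sum_{\substack{\beta\in\mathbb N^k,\ |\beta|=m\\ \overline{\lambda-\beta}=\mu}}h_\beta .\tag{4}$$
In particular,
$$h_{\lambda/d/\emptyset}=\sum_{\substack{\beta\in\mathbb N^k,\ |\beta|=|\lambda|+nd\\ \beta\equiv\lambda}}h_\beta .\tag{5}$$
The right side of (5) is unchanged if $\lambda$ is rearranged. Each assertion now follows by grouping terms.

- Group (4) by the partition $\nu$ that rearranges $\beta$. Exactly $N^\lambda_{\mu\nu}$ rearrangements of $\nu$ occur, since $b$ is determined by $c$ in the definition of $N^\lambda_{\mu\nu}$. This is the first expansion.
- Group (4) by the residue vector $c\in\{1,\dots,n\}^k$ of $\beta$. Exactly $N^\lambda_{\mu\nu}$ rearrangements $c$ of $\nu\in\mathcal A$ satisfy $\overline{\lambda-c}=\mu$. By (5), each contributes $h_{\nu/d'/\emptyset}$. This is the second expansion.
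- For different pairs $(\lambda,d)$, the sums (5) involve disjoint sets of basis elements $h_\nu$. So the nonzero ones are linearly independent.
- Apply $\Delta h_\beta=\sum_{\gamma+\delta=\beta}h_\gamma\otimes h_\delta$ to (5). Group by the residue vectors $b$ of $\gamma$ and $c$ of $\delta$, which satisfy $b+c\equiv\lambda$, and by the degrees $|\gamma|$ and $|\delta|$. This is the coproduct formula.

With $\psi$ in place of $\theta$, the matrices have entries in $\{0,1\}$, and $h_\beta$ becomes $e_\beta$. Nothing else changes. ∎

## 5. The other formulations in [KP]

Theorems A and B are now proved. For completeness, we derive the supplementary forms in which [KP] states them.

**Non-skew functions.** The sum (5) is nonempty exactly when $-d$ is at most the number of parts of $\lambda$ equal to $n$. If $\bar\nu=\lambda$ and $|\nu|=|\lambda|+nd$, the rearrangements of $\nu$ congruent to $\lambda$ form one orbit of the stabiliser $S_\lambda\subseteq S_k$. So the coefficient of $h_\nu$ in (5) is $|S_\lambda|/|S_\nu|$.

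**Skew functions.** By (4) and its analogue for $e$, the antipode sends $h_{\lambda/d/\mu}$ to $(-1)^me_{\lambda/d/\mu}$. For each of the three families $F=s,h,e$, cutting a chain in two gives
$$\Delta F_{\lambda/d/\mu}=\sum_\nu\sum_{d_1+d_2=d}F_{\lambda/d_1/\nu}\otimes F_{\nu/d_2/\mu}.$$

**The generalised symmetric group.** The character ring of $(\mathbb Z/n)^k$ is $\mathbb Z[x_1,\dots,x_k]/(x_i^n-1)$. In it, the monomial symmetric polynomials indexed by $\mathcal A$ satisfy $m_\mu m_\nu=\sum_\lambda N^\lambda_{\mu\nu}m_\lambda$, by the definition of $N^\lambda_{\mu\nu}$. Over $\mathbb C$ they span a commutative Frobenius algebra whose trace is the constant term, because $m_\lambda$ pairs nontrivially with $m_{\overline{-\lambda}}$ and with no other basis element.

By Clifford's theorem, an irreducible representation $V$ of $G(n,1,k)=(\mathbb Z/n)^k\rtimes S_k$ restricts to $f_V\,m_\nu$, for a positive integer $f_V$ and a *type* $\nu\in\mathcal A$. If $U$ and $V$ have types $\mu$ and $\nu$, restricting $U\otimes V$ gives
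$$N^\lambda_{\mu\nu}=\sum_{Y\text{ irreducible of type }\lambda}[U\otimes V:Y]\,\frac{f_Y}{f_Uf_V}.$$

**Matrix elements.** The tensor space of [KP] is $\mathbb C[z^{\pm1}][x_1,\dots,x_k]/(x_i^n-z^{-1})$, with basis $x^a$ for $a\in\{1,\dots,n\}^k$. Their operator $X_i^{-1}$ is multiplication by $x_i$, and their symmetric basis tensors are the $m_\mu$. Since $\prod_{i,j}(1-x_iu_j)^{-1}=\sum_\beta x^\beta h_\beta(u)$, formula (4) says that
$$\prod_{i,j}(1-x_iu_j)^{-1}\,m_\mu=\sum_{\lambda,d}z^{-d}\,h_{\lambda/d/\mu}(u)\,m_\lambda .$$
The same holds for $e$, with $\prod_{i,j}(1+x_iu_j)$. Their formula on alternating tensors is (3) with $k$ and $\ell$ interchanged. The versions with $X_i$ follow by the reflection $a_i\mapsto n+1-a_i$, $z\mapsto z^{-1}$.

**Binomial forms of the weights.** Let $\lambda,\mu\in\mathcal A$ and $d\ge0$, and let primes denote conjugate partitions. Writing $\beta=\lambda-b+n\gamma$ shows that $\theta(\lambda\langle d\rangle/\mu\langle0\rangle)$ counts the pairs $(b,\gamma)$ such that $b$ rearranges $\mu$, $\gamma\in\mathbb N^k$, $|\gamma|=d$, and $\gamma_i>0$ whenever $b_i>\lambda_i$.

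Take $k+d$ slots with capacities $\lambda_1,\dots,\lambda_k,n,\dots,n$. Put $b_i$ in slot $i$ if $\gamma_i=0$, and in slot $k+\gamma_1+\dots+\gamma_i$ otherwise. This maps the pairs with $|\gamma|\le d$ bijectively to the placements of the parts of $\mu$ in distinct slots within capacity. The inverse matches, in order, the empty slots among the first $k$ with the occupied slots among the last $d$. Placing the largest parts first, the number of placements is
$$\Pi_d=\prod_{j=1}^n\binom{\lambda'_j+d-\mu'_{j+1}}{\mu'_j-\mu'_{j+1}},$$
where binomials with a negative argument are zero. So $\theta=\Pi_d-\Pi_{d-1}$, with $\Pi_{-1}=0$.

For $\psi$, suppose that $\beta\in\{0,1\}^k$ lowers $r_j$ of the parts of $\lambda$ equal to $j$. The requirement on $\beta$ is that $r_1=d$ and $\mu'_j=\lambda'_j-r_j+d$ for $1\le j\le n$. So
$$\psi(\lambda\langle d\rangle/\mu\langle0\rangle)=\prod_{j=1}^n\binom{\lambda'_j-\lambda'_{j+1}}{\lambda'_j+d-\mu'_j}.$$
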